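# Embedded totally geodesic surfaces in two-bridge and alternating Montesinos knot complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** No hyperbolic two-bridge knot complement contains an embedded totally geodesic surface, orientable or not. This answers a question of Adams and Schoenfeld. We also classify the embedded totally geodesic surfaces in all alternating Montesinos knot complements: they are exactly the Seifert surfaces of balanced pretzel knots found by Adams and Schoenfeld. Finally, a totally geodesic spanning surface of an arbitrary hyperbolic knot is never a nontrivial plumbing.

## 1. Introduction

Surfaces in this paper are connected, properly embedded and of finite type. They may be non-orientable. A surface is called *totally geodesic* if it is isotopic to one that lifts to a union of geodesic planes in $\mathbb H^3$.

### Previous results

Adams and Schoenfeld [AS] showed that the standard Seifert surface of a *balanced pretzel knot* $P(n,\dots,n)$ is totally geodesic. Here $|n|$ and the number of columns are odd and at least 3. They also proved that hyperbolic two-bridge knot complements contain no *orientable* totally geodesic surface, and asked whether non-orientable ones exist.

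The sequel [A+] gave obstructions in terms of cusp width, and a uniqueness theorem among Seifert surfaces. It asked whether any knot has a non-orientable totally geodesic spanning surface.

Closed totally geodesic surfaces are excluded for alternating knots and Montesinos knots [MR, Oe]. Gan [G] treated alternating links whose two checkerboard surfaces are both totally geodesic. Under hypotheses on the trace field, Calegari [Ca] and Le and Palmer [LP1, LP2] obtained results that also cover immersed surfaces. These apply to an infinite family of twist knots, to many knots with at most nine crossings (including $P(3,3,3)$), and in part to $P(n,n,n)$ with $n$ prime.

### New results

**Theorem A.** *The complement of a hyperbolic two-bridge knot contains no embedded totally geodesic surface.*

Write $K(r_1,\dots,r_m)$ for the Montesinos knot with rational tangles $r_i=p_i/q_i$, where $m\ge3$ and $q_i\ge2$.

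**Theorem B.** *The complement of a hyperbolic alternating Montesinos knot contains an embedded totally geodesic surface if and only if the knot is a balanced pretzel knot. In that case the standard Seifert surface is the only such surface.*

No assumption is made on orientability, boundary slope, or the number of boundary components. Most of Theorem B extends beyond alternating knots.

**Theorem C.** *Let $K=K(r_1,\dots,r_m)$ be hyperbolic, and suppose*
$$\Big|\sum_i \frac{p_i}{q_i}\Big|\ \ge\ \sum_i\frac1{q_i}.\tag{$*$}$$
*Then an embedded totally geodesic surface in $S^3-K$ is either the standard Seifert surface of a balanced pretzel knot, or a Conway sphere. The second case requires that $m\geq4$ and that $K$ be non-alternating.*

Up to mirror image, an alternating Montesinos knot can be written with all $r_i>0$ [LT], so it satisfies $(*)$. Thus Theorem B follows from Theorem C and the existence result of [AS]. Many non-alternating knots also satisfy $(*)$, for example $K(4/5,6/7,-1/3)$.

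Our basic obstruction applies to all knots.

**Theorem D.** *If a totally geodesic spanning surface of a hyperbolic knot in $S^3$ is a plumbing (a Murasugi sum along a square) of two surfaces, then one of them is a disc.*

Theorem A fails for links, as the Whitehead link shows [AS]. We make no claim about immersed surfaces, and we do not decide whether the second case of Theorem C occurs.

The proofs have three parts. The Markoff equation forbids certain ideal squares in a totally geodesic surface, and this eliminates almost all of the surfaces of Hatcher–Thurston and Hatcher–Oertel (§§2–4). The surviving pretzel surfaces are handled by comparing two spiralling chains of circles (§§5–6). Conway spheres are handled by a contraction argument (§7).

The interpretation of the Markoff equation as a sum of vectors in a cusp goes back to Jørgensen; see [ASWY, B]. Chains of tangent circles were used in [A+].

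## 2. A forbidden square

Let $S^3-K=\mathbb H^3/\Gamma$. A *meridian* is a conjugate in $\Gamma$ of a standard meridian or of its inverse. Each cusp point is fixed by exactly two meridians, which are mutually inverse. Lift $\Gamma$ to $SL_2(\mathbb C)$ [Cu]. After multiplying by the nontrivial character $\Gamma\to\{\pm1\}$ if necessary, all meridians have trace $2$.

For $v,w\in\mathbb C^2$ put $[v,w]=\det(v,w)$ and
$$T_v(w)=w+[v,w]\,v .$$
Every meridian equals $T_v$ for a vector $v$ that is unique up to sign. It fixes the point $\langle v\rangle\in\mathbb{CP}^1$. We have $T_v^{-1}=T_{iv}$ and $gT_vg^{-1}=T_{gv}$ for $g\in SL_2(\mathbb C)$. With $x=[u,v]$, $y=[v,w]$ and $z=[w,u]$, expanding the products gives
$$\operatorname{tr}T_uT_v=2-x^2,\qquad \operatorname{tr}T_uT_vT_w=2-x^2-y^2-z^2+xyz.\tag{1}$$

A *cusp coordinate* for a meridian $T_u$ is obtained by conjugating so that $u=(1,0)$. Then $T_u$ is translation by $1$, and
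$$\langle v\rangle-\langle w\rangle=\frac{[v,w]}{[u,v]\,[u,w]}.\tag{2}$$

Let $S$ be a totally geodesic surface with nonempty boundary. We put $S$ in geodesic position, and carry all auxiliary surfaces along by the isotopy. The preimage of $S$ is a locally finite family $\mathcal P$ of disjoint planes. Two of these planes share at most one ideal point.

In a cusp coordinate, the planes of $\mathcal P$ through $\infty$ lie over parallel lines, of direction $\mathbb Rd$ say. Since there is only one cusp, any two cusp coordinates differ by an element of $\Gamma$ and a map $\zeta\mapsto\pm\zeta+b$. So *the direction $\mathbb Rd$ is the same in every cusp coordinate*. It is real exactly when $\partial S$ is meridional.

**Lemma 2.1.** *Suppose three meridians have distinct fixed points on the boundary of one plane of $\mathcal P$, and their product has trace $2$. Then $\partial S$ is meridional.*

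*Proof.* Let the meridians be $T_u,T_v,T_w$. The numbers $x,y,z$ are nonzero, so (1) gives
$$\frac{x}{yz}+\frac{y}{zx}+\frac{z}{xy}=1 .$$
Apply (2) at each of the three fixed points. This shows that each summand lies in $\mathbb Rd$. Hence $1\in\mathbb Rd$. ∎

Call a proper arc in $S^3-K$ *essential* if its lifts have distinct ideal endpoints.

**Lemma 2.2.** *Let $\Sigma$ be a sphere meeting $K$ transversely in four points, and let $Q\subset\Sigma$ be an ideal square with these points as corners. Suppose $Q\subset S$ and $\partial S$ is not meridional. Then two opposite sides of $Q$ are inessential.*

*Proof.* Base the fundamental group in $Q$. The loops in $\Sigma$ around the corners are meridians $\mu_j=T_{v_j}$ with $\mu_1\mu_2\mu_3\mu_4=1$. Their fixed points $c_j$ are the corners of a lift of $Q$, so they lie on the boundary of one plane of $\mathcal P$.

We have $\operatorname{tr}\mu_1\mu_2=\operatorname{tr}\mu_3\mu_4$ and $\operatorname{tr}\mu_2\mu_3=\operatorname{tr}\mu_4\mu_1$. By (1), a side of $Q$ is essential if and only if the opposite side is.

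Suppose all four sides are essential. The products $\mu_1\mu_2\mu_3$ and $\mu_2\mu_3\mu_4$ have trace 2, so Lemma 2.1 forces $c_1=c_3$ and $c_2=c_4$. Now (1) gives $[v_1,v_2]^2+[v_2,v_3]^2=0$. Hence $v_3=\pm iv_1$, that is, $\mu_3=\mu_1^{-1}$. Likewise $\mu_4=\mu_2^{-1}$. So $\mu_1$ and $\mu_2$ commute, contradicting $c_1\ne c_2$. ∎

**Proof of Theorem D.** Let $S=S_1\cup_QS_2$. Lemma 2.2 applies to the plumbing sphere. So two opposite sides $e,e'$ of $Q$ are inessential, say those lying in $\partial S_2$. Since $S$ is totally geodesic, each of $e,e'$ cuts a disc off $S$.

The surface $S_2$ is the piece of $S$ cut along $e\cup e'$ that contains $Q$. If one of the two discs contains $Q$, then $S_2$ is therefore a disc. Otherwise $S_1$ is the union of $Q$ and the two discs, and is a disc. ∎

## 3. Rational tangles and two-bridge knots

Consider a vertical column of $n\geq1$ crossings in a diagram of $K$, with both strands locally oriented in the same vertical direction. Number the levels above, between and below the crossings $0,\dots,n$, starting at the top or the bottom according to the handedness. Then the Wirtinger meridians of the left and right strands at level $j$ can be written $\mu_j,\mu_{j+1}$, where
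$$\mu_{j-1}\mu_j=\mu_j\mu_{j+1}=:g .$$
The loop $g$ encircles the column. Use this relation to define $\mu_j$ for all $j\in\mathbb Z$.

Write $\mu_0=T_{v_0}$, $\mu_1=T_{v_1}$ and $x=[v_1,v_0]$. Since $\mu_{j+1}=\mu_j^{-1}\mu_{j-1}\mu_j$, induction gives $\mu_j=T_{v_j}$ with
$$v_{j+1}=xv_j-v_{j-1},\qquad [v_j,v_k]=x\,f_{j-k}(x).\tag{3}$$
Here $f_j$ is the Chebyshev polynomial defined by $f_j(2\cosh\alpha)=\sinh j\alpha/\sinh\alpha$. Put $c_j=\langle v_j\rangle$. Then $gc_{j+2}=c_j$.

**Lemma 3.1.** *Let $B$ be a ball meeting $K$ in a rational tangle of slope $r$, whose group has non-cyclic image in $\Gamma$. Let $r,s,s'$ be a path in the Farey graph with $s'\neq r$. Then the arcs of slopes $s$ and $s'$ on $\partial B$ are essential.*

*Proof.* The two arcs of a given slope are surrounded by the same loop in $\partial B-K$. By (1), it suffices to treat one of them.

Change coordinates on $\partial B$ so that $s=0$ and $s'=\infty$. Then $r=\pm1/n$ with $n\ge1$, so the tangle is a column as above. Its group is generated by $\mu_0$ and $\mu_1$, so $c_0\ne c_1$ and $x\neq0$. Thus the arcs of slope $0$ are essential.

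An arc of slope $\infty$ has a lift joining $c_0$ to $c_n$. If $c_0=c_n$, then $f_n(x)=0$ by (3), so $x\in(-2,2)$. Then $\operatorname{tr}g=2-x^2\in(-2,2)$. This is impossible, because $\Gamma$ has no elliptic elements. ∎

We now recall the form of the essential surfaces in [HT] and [HO]. They are built in a product of a four-punctured sphere with an interval, following a path in the Farey graph that never retraces an edge. Whenever the path runs along all or part of an edge from $s$ to $s'$, the surface contains a *saddle*. This is one of the two ideal squares in a level sphere bounded by the two arcs of slope $s$ and the two arcs of slope $s'$.

A totally geodesic surface is incompressible, boundary-incompressible and not boundary-parallel, so these classifications apply to it.

**Proof of Theorem A.** By [HT, Theorem 1], the complement of the two-bridge knot $K_{p/q}$ has no closed essential surface. Moreover, every essential surface in it, orientable or not, has non-meridional boundary and is obtained as above from a path from $1/0$ to $p/q$. These are the slopes of the two rational tangles in the bridge decomposition.

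Suppose such a surface is totally geodesic. Since $q>1$, its path has at least two edges, and so begins $1/0,s,s'$ with $s'\ne1/0$. The group of the first tangle maps onto $\Gamma$. By Lemma 3.1, a saddle for the second edge has four essential sides. This contradicts Lemma 2.2. ∎

## 4. Reduction to pretzel surfaces

Let $K=K(r_1,\dots,r_m)$ be hyperbolic. There are $m$ discs $D_i$, indexed modulo $m$, with a common boundary circle called the *axis*. Each meets $K$ twice. They cut $S^3$ into balls $B_i$, where $\partial B_i=D_{i-1}\cup D_i$ and $B_i$ contains the tangle $r_i$.

The group $\Gamma$ maps onto the reflection group of an $m$-gon with angles $\pi/q_i$. The $i$-th tangle group maps onto a dihedral subgroup of order $2q_i$, which is not cyclic. So Lemma 3.1 applies to each $B_i$.

We use the following form of [HO, Proposition 1.1]; see also the exposition in [IM, §2]. Draw the Farey graph with straight edges, placing the vertex $p/q$ at $(1-1/q,\ p/q)$ and the vertex $1/0$ at $(-1,0)$. Call the second coordinate the *height*.

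> Every essential surface with nonempty, non-meridional boundary is isotopic to a surface built from paths $\gamma_1,\dots,\gamma_m$, one for each ball $B_i$. Each $\gamma_i$ is either constant at a point of height $r_i$, or starts at the vertex $r_i$ and moves weakly leftwards along Farey edges without retracing. It may stop partway along an edge. The heights of the endpoints of the $\gamma_i$ sum to zero.

The *pretzel surface* of $P(q_1,\dots,q_m)=K(1/q_1,\dots,1/q_m)$ is the checkerboard surface made of two discs and $m$ twisted bands.

**Proposition 4.1.** *Suppose $\sum r_i\ge\sum1/q_i$, and let $S$ be totally geodesic with nonempty, non-meridional boundary. Then $K=P(q_1,\dots,q_m)$ and $S$ is its pretzel surface.*

*Proof.* By Lemmas 2.2 and 3.1, no $\gamma_i$ enters a second edge. The first edge, if there is one, leads to a vertex $a/b$ with $1\le b<q_i$ and $|r_i-a/b|=1/(bq_i)$.

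So the endpoint of $\gamma_i$ has height at least $r_i-1/q_i$, and equality requires that it be an integer vertex. The heights sum to zero, so equality holds for every $i$. Thus $r_i=k_i+1/q_i$ with $k_i\in\mathbb Z$ and $\sum k_i=0$. Hence $K=P(q_1,\dots,q_m)$.

Repeat the argument with the presentation $r_i=1/q_i$. Each $\gamma_i$ is now the full edge from $1/q_i$ to $0$. If $S$ has $k$ sheets, meaning that $\partial S$ meets a meridian $k$ times, then $S\cap\partial B_i$ consists of $k$ parallel pairs of arcs of slope $0$. These arcs are essential by Lemma 3.1.

Suppose $k\ge2$, and lift the strip in $\partial B_i$ between two adjacent parallel arcs. Its sides lie on different planes of $\mathcal P$, since an end of the strip crosses the annulus between consecutive sheets of $\partial S$. These two planes share two ideal points, which is impossible.

So $k=1$. Each $S\cap B_i$ then has a single saddle and is the twisted band. Therefore $S$ is the pretzel surface. ∎

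## 5. An injectivity lemma

The map $\alpha\mapsto x=2\cosh\alpha$ takes the half-strip
$$\Omega=\{\operatorname{Re}\alpha>0,\ 0<\operatorname{Im}\alpha<\pi/2\}$$
conformally onto the open first quadrant. For $\alpha\in\Omega$ and real $t>0$, let
$$L_\alpha(t)=t\alpha+\operatorname{Log}(1-e^{-2t\alpha})-\log2 .$$
This is the continuous branch of $\log\sinh t\alpha$ whose imaginary part tends to $\arg\alpha$ as $t\to0$. For real $n\geq1$, define
$$\Phi(n,x)=\operatorname{Log}x+L_\alpha(n)-L_\alpha(1).$$
When $n$ is an integer, $e^{\Phi(n,x)}=xf_n(x)$.

**Lemma 5.1.** *Let $n,n'>1$, and let $x,x'$ have the same argument $\theta\in(0,\pi/2)$. If $\Phi(n,x)=\Phi(n',x')$, then $n=n'$.*

*Proof.* Write $x=e^{u+i\theta}$ and regard $\Phi$ as a function of $(n,u)$. Since $d\alpha/du=\coth\alpha$,
$$\Phi_n=\alpha\coth n\alpha,\qquad \Phi_u=n\coth\alpha\coth n\alpha-\frac1{\sinh^2\alpha}.$$
For $\alpha=a+ib\in\Omega$,
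$$\operatorname{Im}\Phi_n=\frac{b\sinh2na-a\sin2nb}{\cosh2na-\cos2nb}>0.\tag{4}$$

We claim that for fixed $n\geq 1$, the holomorphic function
$$G(\alpha)=\frac{\Phi_u}{\Phi_n}=\frac{n\sinh\alpha\cosh\alpha-\tanh n\alpha}{\alpha\sinh^2\alpha}$$
has negative imaginary part on $\Omega$. We check its boundary behaviour.

* $G$ is regular at $0$. It is real on the real and imaginary axes, and it tends to $0$ as $\operatorname{Re}\alpha\to\infty$.
* Its only poles in $\overline\Omega$ are the poles $iy$ of $\tanh n\alpha$ with $0<y\le\pi/2$. The principal part there is $-iC/(\alpha-iy)$, where $C=1/(ny\sin^2y)>0$. This has negative imaginary part in $\Omega$, and the regular part is real at $iy$. So $\limsup\operatorname{Im}G\le0$ at $iy$.
* For $\alpha=a+i\pi/2$ with $a>0$, we have
$$G=\frac{n\sinh a\cosh a+T}{\alpha\cosh^2a},\qquad T=\frac{\sinh2na+i\sin n\pi}{\cosh2na+\cos n\pi}.$$
Since $a\,|\operatorname{Im}T|<\frac\pi2\operatorname{Re}T$, it follows that $\operatorname{Im}G<0$ on this side.

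The maximum principle proves the claim.

Let $h$ be the imaginary part of the common value of $\Phi$. For fixed $u$, (4) and the formula for $L_\alpha$ show that $\operatorname{Im}\Phi$ increases strictly from $\theta$ to $\infty$ as $n$ runs over $[1,\infty)$. Hence $h>\theta$, and the level set $\{\operatorname{Im}\Phi=h\}$ is the graph of a smooth function $n=N(u)$ defined for all $u\in\mathbb R$.

Along this graph,
$$\frac{d}{du}\Phi(N(u),u)=\Phi_n\cdot\big(G+N'(u)\big).$$
This derivative is real. It is never zero, because $\Phi_n\neq0$ and $\operatorname{Im}G\ne0$. So $\Phi$ is injective on the graph. ∎

## 6. Totally geodesic pretzel surfaces are balanced

**Proposition 6.1.** *Let $P(q_1,\dots,q_m)$ be a hyperbolic knot with $m\geq3$ and all $q_i\ge2$. If its pretzel surface $S$ is totally geodesic, then all the $q_i$ are equal.*

*Proof.* Colour the standard alternating diagram so that $S$ is black. Let $W$ be the white region between two adjacent columns, which have $n$ and $n'$ crossings. We show that $n=n'$.

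The two checkerboard surfaces cut the knot complement into two topological ideal polyhedra. The boundary of each is patterned on the diagram, with bigons retained [M]. The face $W$ is an ideal $(n+n')$-gon whose edges are crossing arcs, and these arcs lie in $S$.

Lift $W$ to a face $\widetilde W$ of the polyhedron containing the base point. Its vertices are the fixed points of the Wirtinger meridians around $W$. Use the notation of §3 for one column, and primed notation for the other. After shifting the primed indices, the vertices form two chains
$$c_0,c_1,\dots,c_n\qquad\text{and}\qquad c'_0=c_0,\ c_1',\ \dots,\ c'_{n'}=c_n .$$
The top and bottom edges of the region $W$ turn from one column into the other. So $\mu_0'=\mu_0^{-1}$ and $\mu'_{n'}=\mu_n^{-1}$, and therefore
$$v_0'=\varepsilon_0\,iv_0,\qquad v'_{n'}=\varepsilon_1\,iv_n,\qquad \varepsilon_0,\varepsilon_1\in\{\pm1\}.\tag{5}$$
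By Lemma 3.1, $x$ and $x'$ are nonzero.

Let $P_j\in\mathcal P$ be the unique plane with ideal points $c_j$ and $c_{j+1}$. It exists for $0\le j<n$, and hence for all $j$, by applying powers of $g$. Define $P_j'$ in the same way. Let $U$ be the component of $\mathbb H^3-\bigcup\mathcal P$ containing the interior of $\widetilde W$.

**Step 1. The boundary planes $P_0,\dots,P_{n-1},P'_0,\dots,P'_{n'-1}$ of $U$ are distinct.**

The region $U$ is a union of polyhedra glued along white faces. Since $U$ is convex, the dual graph is a tree.

A boundary plane of $U$ is tiled by black faces, each belonging to one polyhedron of $U$. Crossing an edge in that plane corresponds to crossing the white face at that edge. In our diagram a black region and a white region share at most one edge. So a simple path of black faces in the plane gives a path in the tree with no backtracking.

It follows that the plane contains at most one face of any polyhedron in $U$. The $n+n'$ black faces adjacent to $\widetilde W$ in one polyhedron are distinct, so they lie on distinct planes.

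Let $\Delta_j$ for $0\le j<n$, and $\Delta_j'$ for $0\le j<n'$, be the closed round discs at infinity cut off by these planes on the side away from $U$. By Step 1, they have disjoint interiors.

**Step 2. We have $x^2d^2<0$ and $x'^2d^2<0$.**

By (3), there is a matrix $R\in SL_2(\mathbb C)$ of trace $x$ with $Rv_j=v_{j+1}$ for all $j$. In a cusp coordinate for $T_{v_j}$, the circle $\partial P_j$ is the line through $c_{j+1}$ with direction $d$. This description involves only $v_j$, $v_{j+1}$ and $d$, so $RP_j=P_{j+1}$.

Suppose some $P_j$ separates $P_{j-1}$ from $P_{j+1}$. Then every $P_j$ does. The element $g$ shifts this locally finite nested sequence, so it preserves no component of $\mathbb H^3-\bigcup\mathcal P$. But $g$ is represented by a loop that encircles the column and misses $S$, a contradiction.

Hence $P_{j-1}$ and $P_{j+1}$ always lie on the same side of $P_j$. For $0\le j<n$ this is the side containing $U$, because $n\ge2$. In particular $\Delta_j=R^j\Delta_0$.

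Normalise so that $v_0=(1,0)$ and $v_1=(0,-x)$. Then
$$c_{-1}=1,\quad c_0=\infty,\quad c_1=0,\quad c_2=\frac1{x^2},\quad c_n=\frac{f_{n-1}(x)}{xf_n(x)},\tag{6}$$
and $R^{-1}(\zeta)=1-1/(x^2\zeta)$. This map takes $\partial P_0=\mathbb Rd$ to $\partial P_{-1}=1+\mathbb Rd$, so $x^2d^2$ is real.

The points $1$ and $1/x^2$ lie on the same side of $\mathbb Rd$. Thus $\operatorname{Im}(1/d)$ and $\operatorname{Im}(1/(x^2d))=\operatorname{Im}(d)/(x^2d^2)$ have the same sign. This gives $x^2d^2<0$. The same proof applies to $x'$.

**Step 3. The number $x^2$ is not real.**

Suppose it is. Since $d$ is not real, Step 2 gives $d\in i\mathbb R$ and $x^2,x'^2>0$. As $\Gamma$ has no elliptic elements, $x^2,x'^2\ge4$.

By (6), $0<c_n<1/2$. So $c_n$ is at distance less than $1/2$ from the line $\partial P_0$. Cusp coordinates for $\mu_0$ and $\mu_0'$ differ by a Euclidean isometry, so $c_n=c'_{n'}$ is also at distance less than $1/2$ from $\partial P_0'$.

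But $S$ is a spanning surface, so the planes of $\mathcal P$ through $\infty$ lie over the lines $k+i\mathbb R$ with $k\in\mathbb Z$. This contradicts $P_0\ne P_0'$.

Replacing $v_j$ by $(-1)^jv_j$ changes the sign of $x$, and similarly for $x'$. We may also replace $\Gamma$ by its complex conjugate. By Steps 2 and 3, we may therefore assume that
$$x=2\cosh\alpha,\qquad x'=2\cosh\alpha',\qquad \alpha,\alpha'\in\Omega,\qquad \arg x=\arg x'=\theta .$$

**Step 4. Two disjoint spirals.**

Let $R^t$ be the one-parameter group through $R$ with eigenvalues $e^{\pm t\alpha}$. Put $c(t)=\langle R^tv_0\rangle$, and define $c'(t)$ similarly. We claim that the arcs $c((0,n))$ and $c'((0,n'))$ are disjoint.

Choose a coordinate in which $R$ is multiplication by $e^{2\alpha}$. We have $\Delta_0\cap R\Delta_0=\{c_1\}$ and $Rc_1\ne c_1$. So $\Delta_0$ contains neither $0$ nor $\infty$.

A branch of the logarithm therefore maps $\Delta_0$ onto a strictly convex set of height less than $\pi$. Indeed, this set is a translate of the image of a disc $|w|\le\rho<1$ under $F(w)=\log(1+w)$, and $\operatorname{Re}(1+wF''/F')=\operatorname{Re}\frac1{1+w}>0$.

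For this branch, $\log c_1-\log c_0\equiv2\alpha \pmod{2\pi i}$. Both sides have imaginary part in $(-\pi,\pi)$, so they are equal. By strict convexity, $c((0,1))\subset\operatorname{int}\Delta_0$. Hence $c((j,j+1))\subset\operatorname{int}\Delta_j$ for $0\le j<n$, and likewise for $c'$.

For $0<j<n$, the point $c_j$ lies on both $\Delta_{j-1}$ and $\Delta_j$. It lies on no $\Delta'_k$, since three round discs with disjoint interiors have no common point. This proves the claim.

**Step 5. Comparing the windings.**

Use the Möbius coordinate $\xi(\langle w\rangle)=[w,v_0]/[v_n,w]$, which sends $c_0$ to $0$ and $c_n$ to $\infty$. We have $[R^tv_0,R^sv_0]=x\sinh((t-s)\alpha)/\sinh\alpha$. Together with (5), this gives
$$\xi(c(t))=\frac{\sinh t\alpha}{\sinh(n-t)\alpha},\qquad \xi(c'(t))=\varepsilon_0\varepsilon_1\,\frac{\sinh t\alpha'}{\sinh(n'-t)\alpha'} .$$
The midpoints of the two arcs are at $1$ and $\varepsilon_0\varepsilon_1$. By Step 4, $\varepsilon_0\varepsilon_1=-1$. Now (3) and (5) give $x'f_{n'}(x')=xf_n(x)$. Hence
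$$\Phi(n,x)-\Phi(n',x')\in2\pi i\,\mathbb Z.\tag{7}$$

In the plane of $\log\xi$, the two arcs have the disjoint lifts
$$L_\alpha(t)-L_\alpha(n-t)\qquad\text{and}\qquad i\pi+L_{\alpha'}(t)-L_{\alpha'}(n'-t).$$
Along each lift the real part runs from $-\infty$ to $+\infty$. Put $\beta=\operatorname{Im}L_\alpha(n)-\arg\alpha$, and define $\beta'$ similarly. The imaginary part of the first lift tends to $-\beta$ at the left end and to $\beta$ at the right end. For the second lift the limits are $\pi-\beta'$ and $\pi+\beta'$.

If $|\beta-\beta'|>\pi$, the lifts would have opposite vertical orders at the two ends, and so they would cross. Therefore $|\beta-\beta'|\le\pi$.

Finally,
$$\operatorname{Im}\Phi(n,x)=\theta+\beta+(\arg\alpha-\arg\sinh\alpha).$$
The last bracket has absolute value less than $\pi/2$, because $\alpha$ and $\sinh\alpha$ lie in the open first quadrant. The same holds with primes. So the difference in (7) has absolute value less than $2\pi$, and it must vanish. Lemma 5.1 gives $n=n'$. ∎

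## 7. Closed and meridional surfaces

We use Oertel's classification [Oe, §2] in the following form.

> Suppose $\sum r_i\ne0$. Let $S$ be an essential surface that is closed or has meridional boundary, and on which no non-peripheral simple closed curve is isotopic to a meridian. Then $S$ is isotopic to a Conway sphere $D_i\cup D_j$ with at least two tangles on each side.

(Such a surface is incompressible in the Seifert fibred orbifold with cone angle $\pi$ along $K$. The Euler number is nonzero, so the surface is vertical.)

A totally geodesic surface has no accidental parabolics, so the classification applies to it. It remains to exclude these spheres in the alternating case.

**Proposition 7.1.** *If all $r_i>0$, then no such sphere $D_i\cup D_j$ is totally geodesic.*

*Proof.* Suppose one is. Base the fundamental group on the axis, and let $A\in\Gamma$ be the class of the axis. For each $k$, let $a_k,b_k$ be the Wirtinger meridians at the upper and lower punctures of $D_k$, oriented so that $a_kb_k=A$.

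The disc $D_i$ is a pair of pants in a Fuchsian surface. The three boundary traces of a Fuchsian pair of pants have negative product. So $\operatorname{tr}A=-2\cosh2\sigma$ for some $\sigma>0$.

*An inequality in each tangle.* Fix $k$. For each slope $s$, let $X(s)$ be $2$ minus the trace of the loop of slope $s$ on $\partial B_k$. Then $X(\infty)=4\cosh^2\sigma$ and $X(r_k)=0$. We claim that
$$|X(1)|<|X(-1)|.\tag{8}$$

We use the standard correspondence with punctured torus groups [ASWY, Chapter 2; B]. There are $\mathsf a,\mathsf b\in SL_2(\mathbb C)$ whose commutator has trace $-2$, such that
$$X(p/q)=(\operatorname{tr}\mathsf w_{p/q})^2 ,$$
where $\mathsf w_{p/q}$ is a primitive word with exponent sums $p$ in $\mathsf a$ and $q$ in $\mathsf b$. To see this, note that by (1) three standard generators of $\pi_1(\partial B_k-K)$ give a solution of $x^2+y^2+z^2=xyz$, where $x^2,y^2,z^2$ are the values of $X$ on a Farey triangle. A half twist replaces $z$ by $xy-z$. This is also the recursion for the traces of primitive words.

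Conjugate, changing the sign of $\mathsf a$ if necessary, so that $\mathsf a=\operatorname{diag}(e^\sigma,e^{-\sigma})$. The commutator condition says that the off-diagonal entries of $\mathsf b$ have product $1/\sinh^2\sigma$. After a diagonal conjugation, there is therefore $\tau\in\mathbb C$ with
$$\mathsf b=\frac1{\sinh\sigma}\begin{pmatrix}\cosh\sigma&1\\1&\cosh\sigma\end{pmatrix}\begin{pmatrix}e^\tau&0\\0&e^{-\tau}\end{pmatrix}.$$

The first factor preserves the closed disc $E=\{|\zeta|\ge1\}\cup\{\infty\}$, and $\mathsf a$ maps $E$ into its interior. Suppose $\operatorname{Re}\tau\ge0$. Then $\mathsf bE\subset E$. Since $r_k>0$, we may take $\mathsf w_{r_k}$ to be a positive word involving $\mathsf a$. It maps $E$ into its interior, so it has infinite order. But it has trace $0$, a contradiction.

Hence $\operatorname{Re}\tau<0$. Since $\operatorname{tr}(\mathsf a^{\pm1}\mathsf b)=2\coth\sigma\cosh(\tau\pm\sigma)$, this gives (8).

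*Going around the axis.* Conjugate $\Gamma$ so that $A=-\operatorname{diag}(e^{2\sigma},e^{-2\sigma})$. If $T_u$ is any of the $a_k$ or $b_k$, then
$$2=\operatorname{tr}(T_u^{-1}A)=\operatorname{tr}A-[u,Au].$$
This says that the two coordinates of $u$ have product $-\coth\sigma$. For two such vectors $u,w$, it follows that
$$[u,w]^2=\coth^2\sigma\,(\zeta+\zeta^{-1}-2),\qquad \zeta=\langle w\rangle/\langle u\rangle.\tag{9}$$

Let $z_k$ be the fixed point of $a_k$. Any two of the $a_k$ are conjugate by a diagonal matrix, and $b_k=a_k^{-1}A$. So the fixed point of $b_k$ is $\nu z_k$, with $\nu$ independent of $k$. Applying (1) and (9) to $a_kb_k=A$ gives $\nu=e^{\pm2\sigma}$.

Put $\rho_k=z_k/z_{k-1}$. The loops of slopes $\pm1$ on $\partial B_k$ are $a_{k-1}b_k^{-1}$ and $b_{k-1}a_k^{-1}$, in an order that does not depend on $k$. They correspond to $\zeta=\rho_k\nu$ and $\zeta=\rho_k/\nu$ in (9). Using the identity $|\zeta+\zeta^{-1}-2|=|\zeta|+|\zeta|^{-1}-2\cos\arg\zeta$, we obtain
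$$|X(1)|-|X(-1)|=\pm\coth^2\sigma\,(\nu-\nu^{-1})\big(|\rho_k|-|\rho_k|^{-1}\big),$$
with a sign that does not depend on $k$.

By (8), either all $|\rho_k|>1$ or all $|\rho_k|<1$. This contradicts $\prod_k\rho_k=1$. ∎

**Proof of Theorems B and C.** Passing to the mirror image if necessary, assume $\sum r_i\ge\sum1/q_i$. Let $S$ be an embedded totally geodesic surface.

If $S$ is closed or has meridional boundary, Oertel's classification shows that $S$ is a Conway sphere and $m\ge4$. By Proposition 7.1, $K$ is then non-alternating.

Otherwise, Propositions 4.1 and 6.1 show that $K=P(n,\dots,n)$ and that $S$ is its pretzel surface. Since $K$ is a knot, $n$ and $m$ are odd, and $S$ is the standard Seifert surface. This proves Theorem C.

Conversely, this Seifert surface is totally geodesic by [AS, Example 3.1]. Theorem B follows. ∎
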